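\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\cc{{\mathbb C}}
\def\bb{{\mathbb B}}
\def\bs{\setminus}
\def\wt{\widetilde}
\def\Re{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Cancellation of symplectic sums]
{Cancellation of symplectic sums and 4-manifolds with one basic class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many homeomorphic closed symplectic 4-manifolds which
are pairwise not deformation equivalent, although the homeomorphisms preserve
the canonical and symplectic classes and every finite cover has only the
Seiberg--Witten basic classes $\pm K$. They are distinguished by a
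cancellation theorem: the symplectic sum of a pair $(R,D)$ with a suitable
ball quotient determines $(R,D)$ up to diffeomorphism.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper concerns closed symplectic 4-manifolds whose Seiberg--Witten
invariants carry no information beyond the canonical class $K$, as happens for
minimal complex surfaces of general type. Two symplectic manifolds are called
\emph{deformation equivalent} if, after they are identified by some
diffeomorphism, their forms can be joined by a path of symplectic forms. The
cohomology class may vary along the path.

Auroux, Kulikov and Shevchishin \cite{AKS} showed that numerical data classify
irreducible cuspidal Hurwitz curves up to regular homotopy, whereas by
Moishezon \cite{Moi} they do not classify them up to isotopy. Such curves are
the branch curves of symplectic 4-manifolds, and a main reason for studying
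them was the hope of distinguishing manifolds on which classical topology and
gauge theory agree; see \cite{Au}. Recent progress has gone in the direction of
uniqueness. Smooth and positively nodal symplectic plane curves are isotopic to
algebraic ones (see \cite{Nod} and the work of Gu cited there), and the
standard test case, the pair of homeomorphic Horikawa surfaces, turns out to be
symplectomorphic \cite{AAK}. The homeomorphic symplectic manifolds with equal
Seiberg--Witten invariants in \cite{FS2} and \cite{PY} are told apart by the
Seiberg--Witten invariants of finite covers, and the inequivalent forms in
\cite{MT} by their canonical classes. Fintushel and Stern \cite{FS3}
constructed families with one basic class, without distinguishing their
members.

Our main result says that all these invariants together do not suffice, even
when the gauge theory is that of a surface of general type.

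\begin{thm}\label{main}
There is an infinite sequence of closed symplectic $4$-manifolds
$(X_i,\omega_i)$ with the following properties.
\begin{itemize}
\item[(i)] Any two of them are related by an orientation-preserving
homeomorphism which matches the canonical classes and the cohomology classes of
the symplectic forms.
\item[(ii)] Every connected finite cover of $X_i$, including $X_i$ itself, is
minimal and has $b^+>1$ and $K^2>0$. Its Seiberg--Witten invariant is $\pm1$
on the canonical spin$^c$ structure and on its conjugate, and zero on all
others.
\item[(iii)] For $i\ne j$, no finite cover of $X_i$ is deformation equivalent
to a finite cover of $X_j$.
\end{itemize}
\end{thm}

The manifolds are symplectic sums. Call $(R,D)$ an \emph{admissible pair of
genus $g$} if $R$ is a closed symplectic 4-manifold, $D\subset R$ is a
connected symplectic surface of genus $g$ with $D^2=g-1$, and $R\bs D$ is
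simply connected and contains no symplectic sphere of square $-1$. Up to
deformation, blowing up and blowing down, every closed simply connected
symplectic 4-manifold occurs in an admissible pair of every large genus (Lemma
\ref{all}).

\begin{thm}\label{cancel}
For infinitely many $g$ there is a compact ball quotient $Y$, containing a
smooth complex curve $C$ of genus $g$ with $C^2=1-g$, for which the following
holds. Let $(R,D)$ and $(R',D')$ be admissible pairs of genus $g$, and form the
symplectic sums
\[
X=Y\#_{C=D}R,\qquad X'=Y\#_{C=D'}R'
\]
with arbitrary gluings. If a finite cover of $X$ is deformation equivalent to a
finite cover of $X'$, then there is an orientation-preserving diffeomorphism
$R\to R'$ taking $D$ to $D'$.
\end{thm}

Thus the deformation class of $X$ remembers the smooth type of $R$ and of the
curve $D$ in it. The Seiberg--Witten invariants of $X$, on the other hand,
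forget those of $R$ in the examples we use (Proposition \ref{sw}).

The fundamental group of our manifolds is infinite and word hyperbolic, and the
method says nothing about simply connected manifolds or about complex surfaces.
We also do not decide whether the $X_i$ are diffeomorphic. Passing to a
subsequence in Theorem \ref{main} gives the following alternative.

\begin{cor}\label{alt}
Either some closed $4$-manifold carries infinitely many symplectic forms with
the same canonical class, no two of them deformation equivalent, or there are
infinitely many pairwise non-diffeomorphic symplectic $4$-manifolds satisfying
{\rm (i)} and {\rm (ii)}.
\end{cor}

The proof of Theorem \ref{cancel} takes place in the universal cover of $X$,
which is exhausted by pseudoconvex boundary connected sums of copies of the
exterior of $D$. The idea of detecting a compact piece in a cover of this shape
is used, in the smooth category and with reflection groups, by Davis, Hayden,
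Huang, Ruberman and Sunukjian \cite{DHHRS}. Our covers come instead from coning
off a totally geodesic submanifold, as in the work of Gromov and Coulon
\cite{Co}. The summands are recovered by Eliashberg's filling by holomorphic
discs \cite{El1}.

Section \ref{s1} treats the splitting of pseudoconvex domains along Levi-flat
balls. Section \ref{s2} constructs $(Y,C)$ and the exhaustion. Section \ref{s3}
studies the sums $X$, their deformations and their Seiberg--Witten invariants.
Theorem \ref{cancel} is proved in Section \ref{s4}, and the examples for
Theorem \ref{main} are given in Section \ref{s5}. Homology has real
coefficients unless stated otherwise.

\section{Splitting of convex domains}\label{s1}

Fix $g\ge2$. Let $\nu$ be the disc bundle of degree $1-g$ over a closed surface
of genus $g$. Put $M=\partial\nu$, and let $\xi_0$ be the contact structure on
$M$ defined by a connection form with nowhere vanishing curvature.

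\begin{df}
A \emph{block} in a symplectic $4$-manifold $U$ is a compact simply connected
domain $W$ in the interior of $U$ whose boundary is convex of contact type and
is identified with $M$, the contact form being a multiple of such a connection
form.
\end{df}

If we delete the interior of a block and collapse the circle fibers of its
boundary, we obtain a symplectic manifold $U_0$ containing a symplectic surface
$C$ of genus $g$ and square $1-g$, with $U_0\bs C=U\bs W$. This is the
symplectic cut \cite{Le}, and we call it \emph{cutting out} $W$.

\begin{lem}\label{fill}
Let $(U,\Omega)$ be a simply connected weak filling of $(M,\xi_0)$, and let
$W\subset U$ be a block such that $H_2(W)\to H_2(U)$ is an isomorphism. Then
$U$ is orientation-preserving diffeomorphic to $W$.
\end{lem}

\begin{proof}
The images of $H_2(\partial U)$ and $H_2(\partial W)$ in $H_2(U)$ are both
equal to the radical of the intersection form. As $\Omega$ is exact on
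$\partial W$, it is exact on $\partial U$. By \cite{El3} we can attach a collar
to make the filling strong, and then close it up by a disc bundle of degree
$g-1$, with zero section $C_+$. Cut out $W$, and call the resulting surface
$C_-$ and the resulting closed symplectic manifold $Z$.

Put $V=U\bs\operatorname{int}W$. We have $\chi(V)=b_2(U)-b_2(W)=0$, so
$\chi(Z)=4-4g$. Also $H_1(V,\partial W)=H_1(U,W)=0$, so $H_1(C_-)$ maps onto
$H_1(Z)$. Hence $b_2(Z)=\chi(Z)-2+2b_1(Z)\le2$. Since $C_\pm$ are disjoint with
squares $\pm(g-1)$, we get $b_2(Z)=2$, $b_1(Z)=2g$ and $\sigma(Z)=0$. Thus
$K_Z^2=8-8g$, and a minimal model of $Z$ has $K^2\le9-8g<0$. By Liu's theorem
\cite{Liu} this model is a sphere bundle over a surface. Comparing Betti
numbers, we see that it is $Z$ itself and that the base has genus $g$.

Choose a tame almost complex structure for which $C_\pm$ are holomorphic. By
\cite{McD1}, $Z$ is fibered by holomorphic spheres. The degree of $C_\pm$ over
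the base is nonzero because $C_\pm^2\ne0$, and it is at most $1$ because
$g\ge2$. So $C_+$ and $C_-$ are disjoint sections. The complement of their
tubular neighborhoods is therefore $M\times[0,1]$, and so is $V$.
\end{proof}

\begin{df}
A \emph{convex domain} is a triple $(U,\Omega,J)$, where $(U,\Omega)$ is a
compact connected symplectic $4$-manifold with connected boundary, $J$ is tamed
by $\Omega$ and integrable near $\partial U$, and $\partial U$ is strictly
pseudoconvex. A \emph{deformation} is a smooth path $(U,\Omega_s,J_s)$ of
convex domains with $J_s$ independent of $s$ near $\partial U$. Domains joined
by a deformation are in the same \emph{class}.
\end{df}

The forms $\Omega_s$ may vary near the boundary. The complex tangencies of
$\partial U$ form a contact structure, which is weakly filled by $U$ and hence
tight.

By a \emph{$J$-sphere} we mean a non-constant $J$-holomorphic sphere, and a
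domain without $J$-spheres is called \emph{sphere-free}. By the maximum
principle, $J$-spheres avoid a collar of $\partial U$. We call $J$
\emph{generic} if all simple $J$-spheres have $c_1\ge1$. Their index is
$2c_1-2$, so this can be achieved by a perturbation in any open set which meets
all of them. For the same reason, a path with generic endpoints can be perturbed
to a path of generic structures.

\begin{lem}\label{min}
{\rm (a)} In a convex domain, or in a closed symplectic $4$-manifold with
$b^+>1$ and a tame $J$, a simple $J$-sphere with $c_1\ge1$ is embedded and has
square $-1$.

{\rm (b)} If a class contains a sphere-free domain, then no domain of the class
contains a simple $J$-sphere with $c_1\ge1$. In particular, its generic members
are sphere-free.
\end{lem}

\begin{proof}
(a) A weak filling embeds in a closed symplectic manifold with $b^+>1$ (see
\cite{El3}, \cite{OS}), so it suffices to treat the closed case. By Taubes
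\cite{Ta}, $K$ is represented by a $J$-holomorphic cycle. A simple sphere of
class $A$ with $K\cdot A<0$ must be a component of this cycle and have $A^2<0$.
The genus formula then gives $A^2=K\cdot A=-1$, and shows that the sphere is
embedded.

(b) Suppose there is such a sphere, of class $A$. Embedded spheres of square
$-1$ are automatically regular \cite{HLS}, so they persist under small changes
of $J$. We may therefore assume that $J$ is generic, and join it to the
sphere-free domain through generic structures $J_s$. As $c_1(A)=1$, a
$J_s$-sphere of class $A$ can neither break nor be multiply covered. The set of
$s$ for which one exists is thus open and closed, a contradiction.
\end{proof}

Call an embedded 2-sphere $S\subset\partial U$ \emph{standard} if it has
exactly two complex points and, near each of them, there are holomorphic
coordinates in which $\partial U$ is strictly convex and $S$ is its transverse
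intersection with a real hyperplane. These points are elliptic, and each gives
birth to a Bishop family of holomorphic discs with boundary on $S$. Since
$\partial U$ is tight, any embedded sphere becomes standard after a $C^0$-small
isotopy; see \cite{El2} and \cite[Ch.~16]{CE}.

The next theorem goes back to Bedford--Gaveau, Gromov and Eliashberg. It is
usually stated for sphere-free domains, a hypothesis which serves only to
exclude bubbles.

\begin{thm}[\cite{El1}, \cite{Ye}; see also \cite{CE}, \cite{GS}]\label{discs}
Let $(U,\Omega_s,J_s)$ be a deformation and $S\subset\partial U$ a standard
sphere. Assume that no $J_s$-sphere bubbles off from the Bishop families. Then,
for each $s$, the Bishop discs foliate an embedded $3$-ball with boundary $S$,
transverse to $\partial U$. This ball depends smoothly on $s$, and its foliation
is diffeomorphic to that of a round ball by horizontal discs. Disjoint standard
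spheres give disjoint balls.
\end{thm}

Suppose now that $U$ is simply connected and that $\partial U$ is a contact
connected sum of $k$ copies of $(M,\xi_0)$. Fix $k-1$ disjoint standard spheres
realizing this decomposition. If $U$ is sphere-free, the corresponding balls cut
it into $k$ simply connected pieces $U^1,\dots,U^k$, one for each copy of $M$.
We call them the \emph{summands} of $(U,\Omega,J)$.

\begin{prop}\label{split}
In this situation, consider a class containing a sphere-free domain.
\begin{itemize}
\item[(a)] The oriented diffeomorphism type of $U^j$ is the same for all
sphere-free domains of the class.
\item[(b)] After an arbitrarily small shrinking near the balls, each summand is
a weak filling of $(M,\xi_0)$.
\item[(c)] Let $(U,\Omega,J)$ be any domain of the class, and let
$W_1,\dots,W_l$ be disjoint blocks in it. Then the class contains a sphere-free
domain $(U,\Omega,J')$ in which each $W_i$ lies in the interior of a summand.
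\end{itemize}
\end{prop}

\begin{proof}
(a) Join two sphere-free domains by a path of generic ones. These are
sphere-free by Lemma \ref{min}, and Theorem \ref{discs} gives an isotopy of the
balls.

(b) Let $B$ be a ball adjacent to $U^j$, with a defining function $f$ that is
negative on the side of $U^j$. Choose a function $x$ near $B$ whose differential
vanishes on no complex tangent line of $B$. Consider the hypersurface
$\{f+\varepsilon e^{ax}=0\}$. Its Levi form vanishes for $\varepsilon=0$. On a
unit complex tangent vector $v$, the derivative of the Levi form at
$\varepsilon=0$ is
\[
e^{ax}\bigl(a^2\,(dx(v)^2+dx(Jv)^2)+O(a)\bigr).
\]
Here the term $O(a)$ includes the effect of moving the point and the complex
tangent line. So, for $a$ large and then $\varepsilon>0$ small, the
hypersurface is strictly pseudoconvex. It meets $\partial U$ transversely in a
convex corner, which we round by taking a regularized maximum of strictly
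plurisubharmonic defining functions \cite[Ch.~3]{CE}.

The result is a weak filling of a contact structure on $M$. This structure is
tight and agrees with $\xi_0$ outside a union of 3-balls. By the uniqueness of
tight structures on the ball \cite{El2}, it is isomorphic to $\xi_0$.

(c) Cut out the blocks, obtaining $U_0$ with surfaces $C_1,\dots,C_l$. Choose a
tame structure $J_0$ on $U_0$, equal to $J$ near the boundary, for which the
$C_i$ are holomorphic. A tubular neighborhood of $C_i$ is aspherical, so it
contains no $J_0$-sphere. Hence we can make $J_0$ generic by a perturbation away
from the $C_i$.

Every $J_0$-sphere meets $\bigcup C_i$. Indeed, otherwise we would have a simple
one in $U_0\bs\bigcup C_i=U\bs\bigcup W_i$. We could extend $J_0$ from a
neighborhood of this sphere and of the boundary to a tame structure on $U$,
contradicting Lemma \ref{min}(b).

The Bishop discs in $U_0$ start near the boundary, so they have intersection
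number zero with each $C_i$. By positivity of intersections, every component of
a Gromov limit of such discs is disjoint from $\bigcup C_i$. So there are no
sphere bubbles, and Theorem \ref{discs} gives balls in $U_0\bs\bigcup C_i$.

Take a small neighborhood of $\bigcup W_i$ in $U$ which misses these balls. Let
$J'$ be a generic tame structure on $U$ equal to $J_0$ outside this
neighborhood. It is joined to $J$ by a path of $\Omega$-tame structures, so it
is sphere-free by Lemma \ref{min}. Its balls are the ones just found.
\end{proof}

\section{Ball quotients}\label{s2}

Let $\bb\subset\cc^2$ be the unit ball with the complex hyperbolic metric of
sectional curvature in $[-4,-1]$. By a \emph{line} we mean a totally geodesic
complex curve in $\bb$.

\begin{lem}\label{arith}
For every $r>0$ there are a cocompact lattice $\Gamma\subset PU(2,1)$ and a
line $L_0$ such that nontrivial elements of $\Gamma$ move all points by at least
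$r$, and distinct lines of the orbit $\mathcal L=\Gamma L_0$ are at distance at
least $r$.
\end{lem}

\begin{proof}
Let $\mathcal O=\zz[\sqrt2,i]$ and $h=|z_1|^2+|z_2|^2-\sqrt2\,|z_3|^2$. The
automorphism $\tau:\sqrt2\mapsto-\sqrt2$ makes $h$ positive definite, so
$\Gamma_0=SU(h,\mathcal O)$ is a cocompact lattice. Let $\Gamma$ be its
principal congruence subgroup of a large level $q\in\zz$. Only finitely many
conjugacy classes of $\Gamma_0$ move some point by less than $r$, which gives
the first assertion.

Take $L_0=\{z_1=0\}$, and for $\gamma\in\Gamma$ put $a=h(\gamma e_1,e_1)$. Then
$a-1\in q\mathcal O$ and $|\tau(a)|\le1$. If $a=1$, the equality case of the
Cauchy--Schwarz inequality for $\tau(h)$ gives $\gamma e_1=e_1$. Otherwise
$|a-1|\,|\tau(a)-1|\ge q^2$, and $\cosh d(L_0,\gamma L_0)=|a|\ge q^2/2-1$.
\end{proof}

Put $Y=\bb/\Gamma$. The image of $L_0$ is a smooth compact curve $C\subset Y$.
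Its genus $g$ tends to infinity with $r$, and $C^2=1-g$ by Hirzebruch
proportionality. The volume of $Y$, and with it $\chi(\mathcal O_Y)$, also tends
to infinity, so we may assume $b^+(Y)>1$.

Write $\Gamma_L$ for the stabilizer of $L\in\mathcal L$. Let $N$ be the normal
subgroup generated by all the $\Gamma_L$, and put $G=\Gamma/N$ and
$\widehat Y=\bb/N$. The preimage of $C$ in $\widehat Y$ is a disjoint union of
copies of $C$.

\begin{prop}\label{exh}
If $r$ is large enough, $\widehat Y$ is exhausted by compact domains
$P_1\subset P_2\subset\cdots$ with strictly pseudoconvex boundary such that:
\begin{itemize}
\item[(i)] $\partial P_m$ is at distance at least $1$ from all copies of $C$;
\item[(ii)] $P_m$ is diffeomorphic to a boundary connected sum of copies of
$\nu$, whose zero sections are the copies of $C$ contained in $P_m$;
\item[(iii)] $\partial P_m$ is the corresponding contact connected sum of
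copies of $(M,\xi_0)$.
\end{itemize}
\end{prop}

\begin{proof}
We enlarge convex sets step by step, in the manner of the windmills of
\cite{DGO}, and follow their topology by Klein combination (compare \cite{BS}).
There are constants $\delta,\delta'\ge1$, depending only on $\bb$, with these
two properties.
\begin{enumerate}
\item Suppose a broken geodesic has angles at least $\pi/2$, and all its
segments except the first and last have length at least $\delta$. Then it is
within Hausdorff distance $\delta$ of the geodesic with the same ends.
\item The convex hull of a $\delta$-quasiconvex set lies in its
$\delta'$-neighborhood \cite[\S2.5]{Bow}.
\end{enumerate}
Put $\rho=10(\delta+\delta')$ and assume $r\ge10\rho$.

Let $Q\subset\bb$ be a closed convex set. Write $N_Q$ for the group generated by
the $\Gamma_L$ with $L\subset Q$. When $Q$ is $N_Q$-invariant and $Q/N_Q$ is
compact, put
\[
O(Q)=(\overline\bb\bs\partial_\infty Q)/N_Q .
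\]
This is a compact complex manifold with strictly pseudoconvex boundary. For
$L\in\mathcal L$ we have $O(L)\cong\nu$, with boundary $(M,\xi_0)$.

If $\partial Q$ is smooth and strictly convex, the outward normal geodesics give
a collar between $\partial Q/N_Q$ and $\partial O(Q)$. With the parameter
$\tanh(\text{length})$, this collar is smooth up to the ideal boundary. It is
nonsingular there because the Jacobi fields normal to these geodesics which
arise from a convex hypersurface do not decay. Its slices are strictly
pseudoconvex. By Gray's theorem, $Q/N_Q$ and $O(Q)$ are related by a
diffeomorphism which is a contactomorphism on the boundary, and which is the
identity away from the collar.

Call $Q$ \emph{good} if the following conditions hold. It is $N_Q$-invariant
with compact quotient, and has smooth strictly convex boundary. Each line of
$\mathcal L$ either lies in $Q$ together with its $1$-neighborhood, or is at
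distance at least $\rho$ from $Q$. Finally, $O(Q)$, with the images of the lines
lying in $Q$, satisfies (ii) and (iii). The closed $1$-neighborhood of $L_0$ is
good.

\begin{claim}
Every good set $Q$ lies, together with its $1$-neighborhood, in a good set $Q'$
such that $Q/N_Q\to Q'/N_{Q'}$ is injective.
\end{claim}

Granting the claim, we get good sets $Q_m$ which exhaust $\bb$. Then
$N=\bigcup N_{Q_m}$, and the quotients $P_m=Q_m/N_{Q_m}$ embed in $\widehat Y$
and have the required properties.

To prove the claim, let $L_1,\dots,L_k$ represent the $N_Q$-orbits of those
lines of $\mathcal L$ whose distance from $Q$ lies in $[\rho,3\rho]$; possibly
$k=0$. Let $\sigma_i$ be the common perpendicular from $p_i\in Q$ to $L_i$, and
$m_i$ its midpoint. An element of $N_Q$ preserving $L_i$ fixes $p_i$, so it is
trivial. The lines $\gamma L_i$, for $\gamma\in N_Q$ and $1\le i\le k$, are
therefore distinct, and the points $\gamma p_i$ are at mutual distance at least
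$r-6\rho\ge4\rho$.

In the ball model centered at $m_i$, the real hyperplane perpendicular to
$\sigma_i$ cuts $\overline\bb$ into two closed half-balls. Let $H_i^-$ be the
one containing $p_i$, and $H_i^+$ the other. Take $y\in H_i^+\cap\bb$, and let
$y'$ be its nearest point in $Q$. Property (1), applied to the broken geodesic
$y,m_i,p_i,y'$, shows that $[y,y']$ passes within $\delta$ of $m_i$ and of
$p_i$. Hence
\[
d(y,Q)\ge\rho/2-\delta>0,\qquad d(y',p_i)\le2\delta .
\]
So $H_i^+$ misses $Q\cup\partial_\infty Q$. The half-balls $\gamma H_i^+$,
$\gamma\in N_Q$, are pairwise disjoint, since their projections to $Q$ are. In
the same way $H_i^-$ misses $L_i\cup\partial_\infty L_i$ and is disjoint from
its other translates under $\Gamma_{L_i}$.

Klein's combination theorem now applies to the group $N'$ generated by $N_Q$ and
the $\Gamma_{L_i}$. Namely, remove the half-balls $H_i^+$ from $O(Q)$ and
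$H_i^-$ from $O(L_i)$, and glue along the flat faces. The result $O'$ is a
boundary connected sum, and its boundary is the contact connected sum. The
interior of $O'$ is complete and locally isometric to $\bb$, so it equals
$\bb/N'$. The manifold $O'$ itself is the quotient by $N'$ of the complement of
the limit set in $\overline\bb$. In particular, $Q/N_Q$ embeds in $\bb/N'$.

Let $\mathcal T$ be the union of the $N'$-translates of $Q$, the $\sigma_i$ and
the $L_i$. These pieces are attached to each other along a tree. Any two points
of $\mathcal T$ are joined inside $\mathcal T$ by a broken geodesic as in (1),
whose intermediate segments have length at least $\rho$. So $\mathcal T$ is
$\delta$-quasiconvex. By \cite{PP} there is an $N'$-invariant set $Q'$ with
smooth strictly convex boundary between the $1$- and the $2$-neighborhood of the
convex hull of $\mathcal T$. By (2), $Q'$ lies within $\delta'+2$ of
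$\mathcal T$, and so $Q'/N'$ is compact.

A line of $\mathcal L$ not contained in $\mathcal T$ is at distance more than
$3\rho$ from every translate of $Q$. It is at distance at least $r-3\rho$ from
every translate of $\sigma_i\cup L_i$. Its distance from $Q'$ is thus at least
$3\rho-\delta'-2\ge\rho$. It follows that $N_{Q'}=N'$ and $O(Q')=O'$, so $Q'$ is
good.
\end{proof}

Let $Y/C$ denote the space obtained by collapsing $C$ to a point.

\begin{lem}\label{linf}
If $r$ is large enough, then $G$ is word hyperbolic, $Y/C$ is a $K(G,1)$, and
$H^3(G;\ell^\infty(G))=0$.
\end{lem}

\begin{proof}
We use Coulon's small cancellation theorem \cite{Co} for the family
$(L,\Gamma_L)$, $L\in\mathcal L$. For a cocompact action and a family consisting
of one orbit of convex sets with cocompact stabilizers, it states that the
quotient group is hyperbolic under the following condition. The hyperbolicity
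constant of the space, and the overlaps between fixed neighborhoods of distinct
members, must be small compared with the least translation length in the
$\Gamma_L$. Here the overlaps are empty and the translation lengths are at least
$r$, so $G$ is hyperbolic.

The universal cover of $Y/C$ is obtained from $\widehat Y$ by collapsing each
copy of $C$. The image of each $P_m$ in it is contractible by Proposition
\ref{exh}, so $Y/C$ is a $K(G,1)$.

By Mineyev's theorem \cite{Mi}, the map from the bounded to the ordinary
cohomology of a hyperbolic group is onto in degrees at least $2$, for every
Banach module. The bounded cohomology of any group $G$ with coefficients in
$\ell^\infty(G)$ vanishes in positive degrees.
\end{proof}

From now on we fix $r$ so large that these statements hold and $g\ge5$.

\section{Symplectic sums}\label{s3}

\subsection{Admissible pairs}
The first lemma is not needed later. It describes the scope of Theorem
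\ref{cancel}.

\begin{lem}\label{all}
Let $R_0$ be a closed simply connected symplectic $4$-manifold. For every
sufficiently large $g$ there is an admissible pair $(R,D)$ of genus $g$, with
$R$ obtained from $R_0$ by deformation, blowing up and blowing down.
\end{lem}

\begin{proof}
After a deformation, $R_0$ has a symplectic Lefschetz pencil \cite{Do}, of genus
$h$ with $b\ge1$ base points. The union of $k$ fibers, perturbed near the base
points, has square $bk^2$ and $bk(k-1)/2$ positive nodes. Smoothing all of them
gives genus $g_k=1+k(h-1)+bk(k-1)/2$.

Take the least $k$ with $g_k\ge g$. Then $g_k-g=O(k)$ and $g=bk^2/2+O(k)$. Blow
up $g_k-g$ nodes and smooth the others, choosing them so that the result is
connected. It has genus $g$ and square $bk^2-O(k)\ge g$. Now blow up points of
this surface until its square is $g-1$. The last exceptional sphere meets it
once, so the complement is simply connected. Finally, blow down exceptional
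spheres in the complement until none is left.
\end{proof}

Let $(R,D)$ be admissible, with the form scaled so that $D$ and $C$ have the
same area. The symplectic sum $X=Y\#_{C=D}R$ of \cite{Go}, \cite{MW} contains a
block $W$ with interior $R\bs D$, and cutting out $W$ gives back $(Y,C)$. The sum
depends on a diffeomorphism $D\to C$ and an anti-isomorphism of the normal
bundles over it, and every isotopy class of such gluings can be used.

Since $W$ is simply connected, $\pi_1(X)=G$. The universal cover $\wt X$ is the
sum of $\widehat Y$ with a copy of $R$ along each copy of $C$. Let
$U_m\subset\wt X$ be the domain corresponding to $P_m$. It is a boundary
connected sum of the lifts of $W$ which it contains. In particular, $U_m$ is
simply connected, $H_2(U_m)$ is the direct sum of the homology groups of these
lifts, and each of them injects into $H_2(\wt X)$.

\begin{lem}\label{J}
The manifold $X$ has $b^+>1$. It carries a tame almost complex structure $J$
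without $J$-spheres which equals the complex structure of $Y$ at distance more
than $1/2$ from $C$. Consequently the $U_m$ are sphere-free convex domains.
\end{lem}

\begin{proof}
Classes of $Y$ orthogonal to $C$ are represented in $Y\bs C$, so
$b^+(X)\ge b^+(Y)>1$. By Usher's theorem \cite{Us}, a sum along a surface of
positive genus is minimal provided neither complement contains an exceptional
sphere and neither pair is a sphere bundle with a section. So $X$ is minimal.

There are no rational curves in $Y$, so we can make $J$ generic by a
perturbation near $W$. By Lemma \ref{min}(a) and minimality, there are then no
$J$-spheres.
\end{proof}

\subsection{Localization of deformations}
A deformation of the form on $X$ lifts to $\wt X$, but it need not respect the
convexity of any $\partial U_m$. The next lemma allows us to cut it off.

\begin{lem}\label{local}
Let $(\omega_t,J_t)$, $t\in[0,1]$, be a smooth path of symplectic forms and tame
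almost complex structures on $\wt X$, invariant under a subgroup of finite index
in $G$. Let $W_1$ be a lift of $W$. Then there are a compactly supported smooth
function $\chi:\wt X\to[0,1]$, equal to $1$ on $W_1$, and a smooth path of
symplectic forms $\Omega_s$ such that:
\begin{itemize}
\item[(i)] $\Omega_0=\omega_0$, and $\Omega_1=\omega_1$ near $W_1$;
\item[(ii)] $\Omega_s$ tames the structure $J_{s\chi}$ whose value at $x$ is
$J_{s\chi(x)}(x)$.
\end{itemize}
\end{lem}

\begin{proof}
Use a metric lifted from $X$, and let $W^+$ be $W$ together with a closed
collar. Let $\mathcal A^p$ be the Fr\'echet space of smooth $p$-forms on $\wt X$
which have all derivatives bounded and vanish on every lift of $W^+$. The same
conditions, imposed locally over $X$, define fine sheaves on $X$. By the
Poincar\'e lemma they resolve the local system $\ell^\infty(G)$ on $X\bs W^+$,
extended by zero. Since $X/W^+\simeq Y/C$, Lemma \ref{linf} gives
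\[
H^3(\mathcal A^*)=H^3(X,W^+;\ell^\infty(G))=H^3(G;\ell^\infty(G))=0 .
\]
So $d$ maps $\mathcal A^2$ onto the space of closed forms in $\mathcal A^3$. By
the open mapping theorem, a closed form sufficiently near $0$ in $\mathcal A^3$
has a primitive in $\mathcal A^2$ with arbitrarily small supremum norm.

Choose a compactly supported smooth function $\phi\ge0$, constant on each lift
of $W^+$, with $\sum_{\gamma\in G}\phi\circ\gamma^{-1}=1$. Writing $|\gamma|$
for word length, put
\[
\chi_j=\sum_{\gamma\in G}\max\bigl(0,\min(1,2-|\gamma|/j)\bigr)\,
\phi\circ\gamma^{-1}.
\]
Then $\chi_j$ has compact support, and $d\chi_j\to0$ in $\mathcal A^1$. For
large $j$ we have $\chi_j=1$ on the lift of $W^+$ containing $W_1$. The closed
forms
\[
d(\omega_{s\chi_j})=s\,d\chi_j\wedge\dot\omega_{s\chi_j}
\]
tend to $0$ in $\mathcal A^3$, uniformly in $s$.

By cocompactness, $\omega_t(v,J_tv)\ge c|v|^2$ for some constant $c>0$. Take
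$\chi=\chi_j$ with $j$ large. For each $s$ we can then find a primitive
$\beta_s\in\mathcal A^2$ of $d(\omega_{s\chi})$, with $\beta_0=0$, so small that
the closed form $\omega_{s\chi}-\beta_s$ tames $J_{s\chi}$. Since $\chi$ has
compact support, this form also tames $J_{s'\chi}$ for $s'$ near $s$. A partition
of unity on $[0,1]$ now gives a smooth path $\Omega_s$ satisfying (ii), with
endpoints $\omega_0$ and $\omega_\chi-\beta_1$. The latter equals $\omega_1$ near
$W_1$.
\end{proof}

\subsection{Seiberg--Witten invariants}

\begin{prop}\label{sw}
Suppose that $b^+(R)=1$ and $K_R^2+8(g-1)\ge0$. Then $X$ has property {\rm (ii)}
of Theorem \ref{main}.
\end{prop}

\begin{proof}
A connected finite cover $Z$ of $X$ is the sum of a finite cover $Y_1$ of $Y$
with copies of $R$, along disjoint copies $C_1,\dots,C_m$ of $C$. Let
$W_1,\dots,W_m\subset Z$ be the blocks. The lift of the structure in Lemma
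\ref{J} has no spheres, so $Z$ is minimal, and $b^+(Z)>1$. Moreover
$K_X^2=K_Y^2+K_R^2+8(g-1)>0$, so $K=K_Z$ has positive square.

By Taubes \cite{Ta}, the invariant is $\pm1$ on the canonical spin$^c$ structure
and on its conjugate. Suppose it is nonzero on the twist of the canonical
structure by a class $A\in H^2(Z;\zz)$ different from $0$ and $K$. Put
$A'=K-A$. The results of \cite{Ta} for minimal manifolds with $b^+>1$ give
\begin{equation}\label{taubes}
A^2=K\cdot A\ge0,\qquad A'^2=K\cdot A'\ge0,\qquad A\cdot A'=0 .
\end{equation}
They also give that $A$ and $A'$ have positive area for every symplectic form in
the deformation class of the given form $\omega$.

Identify homology with cohomology, and let $I\subset H_2(Z)$ be the image of
$\bigoplus H_2(\partial W_i)$. It is spanned by embedded tori of square zero,
the preimages of simple loops in the $C_i$. By the adjunction inequality
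\cite{KM}, the basic classes $K$ and $K-2A$ are orthogonal to $I$. So is
$[\omega]$. By the Mayer--Vietoris sequence, $I^\perp$ is the image of
$H_2(Y_1\bs\bigcup C_i)\oplus\bigoplus H_2(W_i)$. Hence there is an orthogonal
decomposition
\[
I^\perp/I\;\cong\;\{C_1,\dots,C_m\}^\perp\oplus(D^\perp)^{\oplus m},
\]
the complements being taken in $H_2(Y_1)$ and in $H_2(R)$. The space $D^\perp$
is negative definite. Let $P$ be the subspace of the first summand formed by the
classes of real parts of holomorphic 2-forms on $Y_1$. It is positive definite
of dimension $b^+(Y_1)-1$. So its orthogonal complement $P^\perp$ in
$I^\perp/I$ is Lorentzian, and it contains the class $[\omega]$, which has
positive square.

Let $\alpha$ be a holomorphic 2-form and $\omega_{Y_1}$ the K\"ahler form. The
form $\omega_{Y_1}+t\Re\alpha$ is symplectic for every $t\in\rr$, and its
restriction to $C_i$ does not depend on $t$. Performing the sums in this family,
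we get a path of symplectic forms $\omega_t$ on $Z$ with $\omega_0=\omega$ and
\[
[\omega_t]\cdot x=[\omega]\cdot x+t\,[\Re\alpha]\cdot x
\qquad\text{for }x\in I^\perp/I .
\]
This is positive for all $t$ when $x=A$ or $x=A'$, so $A,A'\in P^\perp$.

By \eqref{taubes}, $A$ and $A'$ are now orthogonal nonzero vectors in the closed
forward cone of a Lorentzian space. They must be proportional and null. Then
$K^2=(A+A')^2=0$, a contradiction.
\end{proof}

\section{Proof of the cancellation theorem}\label{s4}

We prove Theorem \ref{cancel} for the pair $(Y,C)$ fixed in Section \ref{s2}.
Letting $r$ grow gives infinitely many values of $g$.

Let $W\subset X$ and $W'\subset X'$ be the blocks. Lift the deformation
equivalence and use it to identify $\wt X$ with $\wt X'$. We obtain a path
$\omega_t$, invariant under a subgroup of finite index in $\pi_1(X)$, where
$\omega_0$ is lifted from $X'$ and $\omega_1$ from $X$. Choose an invariant path
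of tame structures $J_t$, starting from the lift of the structure given by Lemma
\ref{J} for $X'$.

Fix a lift $W_1$ of $W$ and apply Lemma \ref{local}. Let $U$ be one of the
exhausting domains of $\wt X'$, so large that its interior contains the support
of $\chi$. Then $(U,\Omega_s,J_{s\chi})$ is a deformation of convex domains,
and it is sphere-free at $s=0$. The domain $U$ is simply connected. It contains
lifts $W'_1,\dots,W'_k$ of $W'$, and $\partial U$ is a contact connected sum of
$k$ copies of $(M,\xi_0)$. We identify its summands in two ways.

First take $s=0$. By Proposition \ref{split}(c) we may assume that each $W_i'$
lies in a summand. Since
\[
\bigoplus_{i=1}^kH_2(W'_i)=H_2(U)=\bigoplus_{j=1}^kH_2(U^j),
\]
the space $H_2(U^j)$ is the sum of the spaces $H_2(W_i')$ over the blocks
contained in $U^j$. It is nonzero, because $U^j$ is simply connected and
$b_1(\partial U^j)=2g$. So each summand contains a block, and therefore exactly
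one. By Proposition \ref{split}(b) and Lemma \ref{fill}, every summand is
diffeomorphic to $W'$. By Proposition \ref{split}(a), this holds for all
sphere-free domains of the class.

Now take $s=1$. The domain $W_1$ is a block in $(U,\Omega_1)$, so by Proposition
\ref{split}(c) we may assume that it lies in a summand $U^j\cong W'$. The map
$H_2(W_1)\to H_2(U^j)$ is injective, since $H_2(W_1)\to H_2(\wt X)$ is. Hence
$b_2(W)\le b_2(W')$. Exchanging the roles of $X$ and $X'$ gives equality, so this
map is an isomorphism. Proposition \ref{split}(b) and Lemma \ref{fill} now give
orientation-preserving diffeomorphisms $W\cong U^j\cong W'$.

By Waldhausen \cite{Wa}, every diffeomorphism of $M$ is isotopic to one which
preserves the circle fibration. So the diffeomorphism $W\to W'$ extends over the
normal disc bundles of $D$ and $D'$, and the extension takes $D$ to $D'$. \qed

\section{An infinite family with one basic class}\label{s5}

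We now prove Theorem \ref{main}.

\subsection{The pairs}
For each integer $a\ge1$, choose a fibered knot of genus $2$ with Alexander
polynomial
\[
t^2+at-(2a+1)+at^{-1}+t^{-2};
\]
such knots exist by \cite{Bu}. Let $E(1)_a$ be the result of knot surgery
\cite{FS1} with this knot along a fiber $T$ of the rational elliptic surface
$E(1)$. It is the symplectic sum of $E(1)$ with the product of a circle and the
$0$-surgery on the knot. It is simply connected, with $b^+=1$ and $K=3T$. A
section of $E(1)$ and a fiber of the knot combine into a symplectic surface
$\Sigma$ of genus $2$, with $\Sigma^2=-1$ and $\Sigma\cdot T=1$.

Smoothing the union of $\Sigma$ with $g-2$ fibers of $E(1)$ gives a connected
symplectic surface of genus $g$ and square $2g-5$. Blow up $g-4\ge1$ of its
points, all lying in the part coming from $E(1)$. Denote the result by
$(R_a,D_a)$, and the exceptional classes by $e_i$. Then
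\[
[D_a]=\Sigma+(g-2)T-\sum e_i,\qquad D_a^2=g-1,\qquad K=3T+\sum e_i .
\]

\begin{lem}\label{pairs}
The pairs $(R_a,D_a)$ are admissible and satisfy the hypotheses of Proposition
\ref{sw}. The manifolds $R_a$ have infinitely many diffeomorphism types.
\end{lem}

\begin{proof}
An exceptional sphere meets $D_a$ once, so $R_a\bs D_a$ is simply connected.
The manifold $E(1)_a$ is minimal, as its canonical class is divisible by $3$. It
is not rational or ruled, as $K\cdot[\omega]>0$. By \cite{McD2}, the only classes
of symplectic $(-1)$-spheres in $R_a$ are therefore the $e_i$, and
$e_i\cdot D_a=1$. So the pair is admissible. We have $b^+(R_a)=1$ and
$K^2+8(g-1)=7g-4>0$.

On a fixed simply connected manifold with $b^+=1$, the Seiberg--Witten invariants
in both chambers are bounded. Indeed, for one metric and perturbation only
finitely many are nonzero, and wall crossing changes them by $1$. By the knot
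surgery formula for $b^+=1$ \cite{FS1}, the partial sums of the coefficients of
the Alexander polynomial occur, up to sign, among the invariants of $E(1)_a$. By
the blow-up formula they also occur among those of $R_a$. One of these sums is
$a+1$, which is unbounded.
\end{proof}

We restrict $a$ to an infinite set on which the $R_a$ are pairwise
non-diffeomorphic. For any gluings, the sums $X_a=Y\#_{C=D_a}R_a$ satisfy (ii) by
Proposition \ref{sw} and (iii) by Theorem \ref{cancel}. Both properties are
unaffected by deformations of the forms. It remains to arrange (i).

\subsection{The homeomorphisms}
The lattice $H_2(R_a;\zz)$ is spanned by $\Sigma$, $T$, the $e_i$, and an $E_8$
lattice carried by the complement of a fiber and the section in $E(1)$. This
identifies the lattices for all $a$, preserving $K$ and $[D_a]$. Give the fibers
of all the knots the same area, and use blow-ups of the same sizes. Then the
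identifications preserve the symplectic classes too.

By Freedman's theorem \cite{FQ}, these isometries are induced by homeomorphisms.
In a closed simply connected 4-manifold, homologous locally flat surfaces of the
same genus with simply connected complements are topologically isotopic
(\cite{Boy}; see also \cite{Su}). Fix one value $a_0$. Using also the uniqueness
of normal bundles \cite{FQ}, we get homeomorphisms
$(R_a,D_a)\to(R_{a_0},D_{a_0})$ which induce the above isometries and are smooth
bundle maps near the surfaces.

Use these homeomorphisms to transport a gluing for $a_0$ to every $a$. We obtain
homeomorphisms $h_a:X_a\to X_{a_0}$ which take block to block and are the
identity away from the blocks. The classes $(h_a)_*K_{X_a}$ and $K_{X_{a_0}}$
agree on the block $W\subset X_{a_0}$ and on its complement. So their difference
is dual to the image of a class $u_a\in H_2(\partial W;\zz)$. Likewise, the
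difference of the symplectic classes is dual to the image of a class in
$H_2(\partial W;\rr)$. Pass to an infinite set of $a$ on which $u_a$ is constant
modulo $2$, and replace $a_0$ by a member of this set. We may then assume
$u_a=2w_a$ with $w_a$ integral.

Choose $v\in H_2(W;\zz)$ mapping to $2(T-e_1)$; this is possible since that class
is orthogonal to $D_{a_0}$. We have $v^2=-4$ and $K\cdot v=2$. For
$w\in H_2(\partial W;\zz)$ define
\[
\Delta:H_2(W,\partial W;\zz)\to H_2(W;\zz),\quad
\Delta(x)=(x\cdot v)w-(x\cdot w)v-2(x\cdot w)w .
\]
Let $\Delta^!$ be its adjoint, and let $j:H_2(W;\zz)\to H_2(W,\partial W;\zz)$ be
the natural map. Since $j(w)=0$, we find
\[
(\Delta+\Delta^!)(x)=-4(x\cdot w)w=\Delta j\Delta^!(x).
\]
For a compact simply connected 4-manifold, every homomorphism satisfying
$\Delta+\Delta^!=\Delta j\Delta^!$ is the variation $x\mapsto[x-F(x)]$ of a
homeomorphism $F$ fixing the boundary \cite[Theorem A]{OP}. Extend $F$ by the
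identity to $X_{a_0}$. As $K\cdot w=0$, it takes $K$ to $K-2w$. Taking $w=w_a$
and replacing $h_a$ by $F\circ h_a$, we match the canonical classes.

The symplectic classes still differ by the dual of a class from $H_2(M)$. This
dual is represented by a form $\eta=f(t)\,dt\wedge\pi^*\beta$ in a collar
$(-\varepsilon,\varepsilon)\times M$ of the boundary of the block. Here $f$ has
compact support, $\pi:M\to C$ is the projection, and $\beta$ is a closed 1-form
on $C$. In the collar we have $\omega=dt\wedge\theta+\pi^*\sigma_t$, where
$\theta$ is a connection form and the $\sigma_t$ are area forms on $C$. Thus
$\omega\wedge\eta=0$ and $\eta\wedge\eta=0$, so $\omega+s\eta$ is symplectic for
all $s\in\rr$. This deformation of the form on $X_a$ matches the symplectic
classes, and Theorem \ref{main} is proved. \qed

\medskip
Finally, suppose that infinitely many of the $X_i$ are orientation-preserving
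diffeomorphic to one manifold. By (ii), the transported forms have the same
canonical class up to sign, so infinitely many have the same canonical class.
Otherwise an infinite subsequence is pairwise non-diffeomorphic. This proves
Corollary \ref{alt}.

\begin{thebibliography}{DHHRS}

\bibitem[AAK]{AAK} A.~Akhmedov, D.~Auroux, L.~Katzarkov, \emph{Canonical
symplectic forms on Horikawa surfaces}, arXiv:2612.00600.

\bibitem[Au]{Au} D.~Auroux, \emph{Some open questions about symplectic
4-manifolds, singular plane curves, and braid group factorizations},
arXiv:math/0410119.

\bibitem[AKS]{AKS} D.~Auroux, Vik.~S.~Kulikov, V.~Shevchishin, \emph{Regular
homotopy of Hurwitz curves}, arXiv:math/0401172.

\bibitem[Bow]{Bow} B.~Bowditch, \emph{Geometrical finiteness with variable
negative curvature}, Duke Math. J. 77 (1995).

\bibitem[Boy]{Boy} S.~Boyer, \emph{Realization of simply-connected 4-manifolds
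with a given boundary}, Comment. Math. Helv. 68 (1993).

\bibitem[Bu]{Bu} G.~Burde, \emph{Alexanderpolynome Neuwirthscher Knoten},
Topology 5 (1966).

\bibitem[BS]{BS} D.~Burns, S.~Shnider, \emph{Spherical hypersurfaces in complex
manifolds}, Invent. Math. 33 (1976).

\bibitem[CE]{CE} K.~Cieliebak, Y.~Eliashberg, \emph{From Stein to Weinstein and
back}, AMS Colloq. Publ. 59, 2012.

\bibitem[Co]{Co} R.~Coulon, \emph{Asphericity and small cancellation theory for
rotation families of groups}, Groups Geom. Dyn. 5 (2011); arXiv:0907.4577.

\bibitem[DGO]{DGO} F.~Dahmani, V.~Guirardel, D.~Osin, \emph{Hyperbolically
embedded subgroups and rotating families in groups acting on hyperbolic spaces},
Mem. Amer. Math. Soc. 245 (2017).

\bibitem[DHHRS]{DHHRS} M.~Davis, K.~Hayden, J.~Huang, D.~Ruberman,
N.~Sunukjian, \emph{Exotic aspherical 4-manifolds}, arXiv:2411.19400.

\bibitem[Do]{Do} S.~Donaldson, \emph{Lefschetz pencils on symplectic manifolds},
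J. Differential Geom. 53 (1999).

\bibitem[El1]{El1} Y.~Eliashberg, \emph{Filling by holomorphic discs and its
applications}, London Math. Soc. Lecture Note Ser. 151, 1990.

\bibitem[El2]{El2} Y.~Eliashberg, \emph{Contact 3-manifolds twenty years since
J.~Martinet's work}, Ann. Inst. Fourier 42 (1992).

\bibitem[El3]{El3} Y.~Eliashberg, \emph{A few remarks about symplectic filling},
Geom. Topol. 8 (2004).

\bibitem[FS1]{FS1} R.~Fintushel, R.~Stern, \emph{Knots, links, and
4-manifolds}, Invent. Math. 134 (1998).

\bibitem[FS2]{FS2} R.~Fintushel, R.~Stern, \emph{Nondiffeomorphic symplectic
4-manifolds with the same Seiberg--Witten invariants}, arXiv:math/9811019.

\bibitem[FS3]{FS3} R.~Fintushel, R.~Stern, \emph{Families of simply connected
4-manifolds with the same Seiberg--Witten invariants}, arXiv:math/0210206.

\bibitem[FQ]{FQ} M.~Freedman, F.~Quinn, \emph{Topology of 4-manifolds},
Princeton Univ. Press, 1990.

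\bibitem[GS]{GS} H.~Gaussier, A.~Sukhov, \emph{Levi-flat filling of real
two-spheres in symplectic manifolds (I)}, arXiv:1010.0593.

\bibitem[Go]{Go} R.~Gompf, \emph{A new construction of symplectic manifolds},
Ann. of Math. 142 (1995).

\bibitem[HLS]{HLS} H.~Hofer, V.~Lizan, J.-C.~Sikorav, \emph{On genericity for
holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal.
7 (1997).

\bibitem[KM]{KM} P.~Kronheimer, T.~Mrowka, \emph{The genus of embedded surfaces
in the projective plane}, Math. Res. Lett. 1 (1994).

\bibitem[Le]{Le} E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett. 2 (1995).

\bibitem[Liu]{Liu} A.-K.~Liu, \emph{Some new applications of general wall
crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3
(1996).

\bibitem[MW]{MW} J.~McCarthy, J.~Wolfson, \emph{Symplectic normal connect sum},
Topology 33 (1994).

\bibitem[McD1]{McD1} D.~McDuff, \emph{The structure of rational and ruled
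symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990).

\bibitem[McD2]{McD2} D.~McDuff, \emph{Immersed spheres in symplectic
4-manifolds}, Ann. Inst. Fourier 42 (1992).

\bibitem[MT]{MT} C.~McMullen, C.~Taubes, \emph{4-manifolds with inequivalent
symplectic forms and 3-manifolds with inequivalent fibrations}, Math. Res. Lett.
6 (1999).

\bibitem[Mi]{Mi} I.~Mineyev, \emph{Straightening and bounded cohomology of
hyperbolic groups}, Geom. Funct. Anal. 11 (2001).

\bibitem[Moi]{Moi} B.~Moishezon, \emph{The arithmetic of braids and a statement
of Chisini}, Contemp. Math. 164 (1994).

\bibitem[Nod]{Nod} \emph{Symplectic isotopy of nodal plane curves and fillings
of transverse links}, arXiv:2612.45384.

\bibitem[OP]{OP} P.~Orson, M.~Powell, \emph{Mapping class groups of simply
connected 4-manifolds with boundary}, arXiv:2207.05986.

\bibitem[OS]{OS} P.~Ozsv\'ath, Z.~Szab\'o, \emph{Holomorphic disks and genus
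bounds}, Geom. Topol. 8 (2004).

\bibitem[PY]{PY} J.~Park, K.-H.~Yun, \emph{Families of nondiffeomorphic
4-manifolds with the same Seiberg--Witten invariants}, arXiv:1302.0587.

\bibitem[PP]{PP} J.~Parkkonen, F.~Paulin, \emph{On strictly convex subsets in
negatively curved manifolds}, J. Geom. Anal. 22 (2012).

\bibitem[Su]{Su} N.~Sunukjian, \emph{Surfaces in 4-manifolds: concordance,
isotopy, and surgery}, Int. Math. Res. Not. (2015).

\bibitem[Ta]{Ta} C.~Taubes, \emph{Seiberg Witten and Gromov invariants for
symplectic 4-manifolds}, International Press, 2000.

\bibitem[Us]{Us} M.~Usher, \emph{Minimality and symplectic sums}, Int. Math.
Res. Not. (2006).

\bibitem[Wa]{Wa} F.~Waldhausen, \emph{Eine Klasse von 3-dimensionalen
Mannigfaltigkeiten I, II}, Invent. Math. 3, 4 (1967).

\bibitem[Ye]{Ye} R.~Ye, \emph{Filling by holomorphic curves in symplectic
4-manifolds}, Trans. Amer. Math. Soc. 350 (1998).

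\end{thebibliography}

\end{document}
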